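\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}

\title[Distinct subset products]{The Order of the Third Term for Distinct Subset Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n)$ be the maximum number of integers in $[1,n]$ whose subset products are all different. We show that
\[
 f(n)=\pi(n)+\pi(n^{1/2})+\Theta\bigl(\pi(n^{1/3})\bigr),
\]
and that the same formula holds for squarefree integers with the second term halved. This settles the order of the remainder in a problem of Erd\H{o}s, for which the best previous bound was Raghavan's $O(n^{5/12})$. The main step is to show that a graph with more edges than vertices and disjoint odd cycles combined has exponentially many subgraphs with a common degree sequence.
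\end{abstract}

\maketitle

\section{Introduction}

A finite set $A$ of positive integers has \emph{distinct subset products} if
\begin{equation}\label{eq:distinct}
 \prod_{a\in B}a\ne\prod_{a\in B'}a\qquad(B,B'\subseteq A,\ B\ne B').
\end{equation}
Let $f(n)$ be the maximum size of such a set in $[1,n]$, and let $h(n)$ be the maximum when all members are required to be squarefree. The primes and their squares give $f(n)\geq\pi(n)+\pi(n^{1/2})$. Erd\H{o}s \cite{Erdos1966} proved that $f(n)\leq\pi(n)+O(\pi(n^{1/2}))$ and asked whether this example is optimal to second order; see also \cite{Erdos1969} and Problem 795 in \cite{Bloom795}. He considered the next term as well, and speculated that the optimum is attained by a set of prime powers, whose third term is $\pi(n^{1/4})$. Raghavan \cite{Raghavan} answered the question affirmatively and refuted the speculation. His bounds are
\begin{align*}
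 \tfrac13\pi(n^{1/3})-O(1)&\leq f(n)-\pi(n)-\pi(n^{1/2})\leq O(n^{5/12}),\\
 -o\bigl(\pi(n^{1/2})\bigr)&\leq h(n)-\pi(n)-\tfrac12\pi(n^{1/2})\leq O(n^{5/12}).
\end{align*}
We improve all four inequalities and obtain the order of both remainders.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all large $n$,
\begin{align*}
 \tfrac12\pi(n^{1/3})-O(1)&\leq f(n)-\pi(n)-\pi(n^{1/2})\leq C\pi(n^{1/3}),\\
 \bigl(\tfrac1{14}-o(1)\bigr)\pi(n^{1/3})&\leq h(n)-\pi(n)-\tfrac12\pi(n^{1/2})\leq C\pi(n^{1/3}).
\end{align*}
\end{theorem}

The theorem determines orders of magnitude only. We do not prove that either remainder is asymptotic to a constant multiple of $\pi(n^{1/3})$.

Like Raghavan, we regard members of $A$ as edges of a graph on the primes, and we use the fact that the omitted small factors can distinguish only a limited number of subsets. His argument deletes short circuits and then applies a girth bound; balancing these two steps produces the exponent $5/12$. We instead count subgraphs with a common degree sequence, by an estimate that does not depend on cycle lengths. We also retain the two largest prime factors of every member, whatever their size, which saves a further logarithm. The lower bounds come from small blocks on disjoint sets of primes. In the squarefree case the block responsible for the gain is built on the Fano plane.

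Throughout, $n$ is large, implied constants are absolute, and
\begin{equation}\label{eq:scale}
 x=n^{1/2},\qquad y=n^{1/3},\qquad z=n^{1/5},\qquad K=\pi(y)\asymp\frac{y}{\log n}.
\end{equation}
We treat the two problems together. Given a set $\Sigma$ of primes not exceeding $x$, call a set of integers $A\subseteq[1,n]$ \emph{$\Sigma$-admissible} if it satisfies \eqref{eq:distinct} and every prime whose square divides a member of $A$ lies in $\Sigma$. Put
\begin{equation}\label{eq:W}
 W(\Sigma)=\pi(n)+\tfrac12\pi(x)+\tfrac12|\Sigma|.
\end{equation}
We shall prove that the largest $\Sigma$-admissible set has size $W(\Sigma)+\Theta(K)$, uniformly in $\Sigma$.

\section{The upper bound}

Our graphs are finite and may have loops and parallel edges. A loop adds $2$ to the degree of its vertex and is an odd cycle, and two parallel non-loop edges form an even cycle. A graph $G$ with $v(G)$ vertices, $e(G)$ edges and $c(G)$ components has \emph{cycle rank} $\beta(G)=e(G)-v(G)+c(G)$. For $B\subseteq E(G)$, let $d_B$ be the degree function of the spanning subgraph with edge set $B$, and define
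\[
 \Phi(G)=\max_d\ \#\{B\subseteq E(G):d_B=d\}.
\]
This quantity is multiplicative over components. It cannot decrease when vertices or edges are added, or when vertices are identified and all edges are kept.

We begin with bipartite graphs. The double count below is the one behind the lower bound for Eulerian orientations in Schrijver \cite{Schrijver}, extended to allow odd degrees.

\begin{lemma}[Bipartite graphs]\label{lem:bipartite}
If $H$ is bipartite, then $\Phi(H)\geq(9/8)^{\beta(H)}$.
\end{lemma}

\begin{proof}
By multiplicativity we may assume that $H$ is connected and $\beta(H)\geq1$. Deleting a leaf preserves $\beta(H)$, so we may also assume that every degree $d_v$ is at least $2$. Let $2s$ be the number of vertices of odd degree.

Encode $B\subseteq E(H)$ by directing the edges of $B$ from the first vertex class to the second, and all other edges in the opposite direction. This is a bijection between edge sets and orientations, and the out-degrees determine $d_B$. It therefore suffices to find many orientations with the same out-degrees.

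Call an orientation \emph{balanced} if the in-degree and out-degree differ by at most one at every vertex. A \emph{pairing} is a choice, at every vertex $v$, of $\lfloor d_v/2\rfloor$ disjoint pairs of incident edges. There are
\[
 \prod_v\frac{d_v!}{2^{\lfloor d_v/2\rfloor}\lfloor d_v/2\rfloor!}
\]
pairings. An orientation is \emph{compatible} with a pairing if each pair chosen at a vertex has one edge entering and one edge leaving that vertex. Such an orientation is balanced.

A pairing splits $E(H)$ into $s$ open trails and possibly some closed trails. Each trail can be directed in two ways, so the pairing has at least $2^{\max(s,1)}$ compatible orientations. Conversely, a balanced orientation is compatible with exactly $\prod_v\lceil d_v/2\rceil!$ pairings. The number of balanced orientations is thus at least
\begin{equation}\label{eq:balanced}
 2^{\max(s,1)}\prod_v2^{-\lfloor d_v/2\rfloor}\binom{d_v}{\lfloor d_v/2\rfloor}.
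\end{equation}

In a balanced orientation the out-degree has one possible value at a vertex of even degree and two at a vertex of odd degree, and the sum of the out-degrees is $e(H)$. Hence there is one possible out-degree function if $s=0$, and there are at most $2^{2s-1}$ if $s\geq1$. In both cases, dividing \eqref{eq:balanced} by this number gives
\[
 \Phi(H)\geq2\prod_v\varphi(d_v),\qquad\text{where}\quad
 \varphi(d)=2^{-d/2}\binom{d}{\lfloor d/2\rfloor}.
\]
We have $\varphi(2)=1$ and $\varphi(3)=(9/8)^{1/2}$, while for $d\geq2$
\[
 \frac{\varphi(d+2)}{\varphi(d)}
 =\frac{(d+1)(d+2)}{2(\lfloor d/2\rfloor+1)(\lceil d/2\rceil+1)}
 \geq\frac{2(d+1)}{d+2}>\frac98.
\]
So $\varphi(d)\geq(9/8)^{(d-2)/2}$ for all $d\geq2$. Since $\sum_v(d_v-2)/2=\beta(H)-1$, we obtain $\Phi(H)\geq2(9/8)^{\beta(H)-1}$, which is enough.
\end{proof}

For general graphs, odd cycles must be taken into account: a tree with a loop at every vertex has $\Phi=1$. Let $\nu(G)$ be the maximum number of vertex-disjoint odd cycles in $G$. The deletion procedure in the next proof is the one used by Kotrb\v{c}\'ik and \v{S}koviera \cite{KS} to approximate the maximum genus of a graph.

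\begin{lemma}[General graphs]\label{lem:general}
Every graph $G$ satisfies
\[
 \Phi(G)\geq(9/8)^{(e(G)-v(G)-\nu(G))/2}.
\]
\end{lemma}

\begin{proof}
For as long as possible, delete two distinct edges with a common end whose joint removal does not increase the number of components. Suppose that $t$ pairs are deleted, leaving a spanning subgraph $G_0$.

We claim that the cycles of $G_0$ are pairwise vertex-disjoint. Suppose that two different cycles $Z$ and $Z'$ meet. Some edge of $Z'$ lies outside $Z$ and has an end $v$ on $Z$, since otherwise following $Z'$ from a common vertex would give $Z'=Z$. Delete this edge, and then delete an edge of $Z$ at $v$. Each of the two edges lies on a cycle when it is deleted, so the number of components is unchanged. This contradicts the fact that the procedure has stopped.

Let $T$ consist of a spanning tree of each component of $G_0$, and fix a proper two-colouring of $T$. The components of $T$ have the same vertex sets as those of $G$. An edge of $E(G_0)\setminus E(T)$ whose ends have the same colour closes an odd cycle with $T$. Different edges close different cycles, so by the claim there are at most $\nu(G)$ such edges. If $s$ is the number of remaining edges in $E(G_0)\setminus E(T)$, then
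\begin{equation}\label{eq:edges}
 e(G)\leq v(G)+\nu(G)+s+2t.
\end{equation}

We now enlarge $T$ to a bipartite graph $H$. First add the $s$ edges just mentioned. Next consider each deleted pair $vu,vw$, where $u,v,w$ need not be distinct. If one of the two edges has ends of different colours, add one such edge. Otherwise $u,v,w$ all have the same colour; in this case add a new vertex $v'$ of the opposite colour, together with edges $v'u$ and $v'w$. As $u,v,w$ lie in one component of $T$, each step raises the cycle rank by one. Thus $\beta(H)=s+t$.

Identifying every new vertex $v'$ with the corresponding $v$ turns $H$ into a subgraph of $G$. By Lemma~\ref{lem:bipartite},
\[
 \Phi(G)\geq\Phi(H)\geq(9/8)^{s+t},
\]
and \eqref{eq:edges} gives $s+t\geq(e(G)-v(G)-\nu(G))/2$.
\end{proof}

We turn to the arithmetic. Let $A\subseteq[1,n]$ have distinct subset products, and note that $1\notin A$ because the empty product is $1$. Write each $a\in A$ as
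\begin{equation}\label{eq:split}
 a=p(a)\,q(a)\,u(a),
\end{equation}
where $p(a)\geq q(a)$ are the two largest prime factors of $a$, counted with multiplicity. If $a$ is prime, set $q(a)=u(a)=1$.

Two elementary counts will be needed. First, any prime has exponent less than $n^2$ in a product of at most $n$ integers from $[1,n]$. The exponents of the primes up to $z$ in such a product can therefore be chosen in at most
\begin{equation}\label{eq:tiny}
 n^{2\pi(z)}=e^{O(z)}=e^{o(K)}
\end{equation}
ways. Second, for any $\lambda>0$, the number of $m$-tuples of nonnegative integers with sum at most $L$ is at most
\begin{equation}\label{eq:tuples}
 \sum_{k_1,\dots,k_m\geq0}e^{\lambda(L-k_1-\dots-k_m)}
 =\frac{e^{\lambda L}}{(1-e^{-\lambda})^m}
 \leq e^{\lambda L}\left(1+\frac1\lambda\right)^m.
\end{equation}
We also use that an integer up to $n=z^5$ has at most four prime factors exceeding $z$, counted with multiplicity. The next lemma is a version of Erd\H{o}s's original counting argument.

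\begin{lemma}[Smooth members]\label{lem:smooth}
For $t\geq y$, the number of $a\in A$ with $p(a)\leq t$ is $O(\pi(t))$.
\end{lemma}

\begin{proof}
Suppose that there are $D$ such members. They have $2^D$ different subset products, and in each of these the exponents of the primes in $(z,t]$ have sum at most $4D$. By \eqref{eq:tiny}, and by \eqref{eq:tuples} with $\lambda=1/8$,
\[
 2^D\leq e^{o(K)}\,e^{D/2}\,9^{\pi(t)}.
\]
Since $\log2>1/2$ and $K\leq\pi(t)$, it follows that $D\ll\pi(t)$.
\end{proof}

A prime close to $y$ can divide $u(a)$ only when $p(a)$ is also close to $y$. Combined with Lemma~\ref{lem:smooth}, this shows that the cofactors carry only a bounded amount of information per prime, on average.

\begin{lemma}[Cofactors]\label{lem:cofactor}
As $B$ ranges over the subsets of $A$, the product $U(B)=\prod_{a\in B}u(a)$ takes at most $e^{O(K)}$ values.
\end{lemma}

\begin{proof}
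If a prime $r$ divides $u(a)$, then $r\leq q(a)\leq p(a)$. Consequently
\begin{equation}\label{eq:third}
 r\leq y\qquad\text{and}\qquad p(a)\leq n/r^2.
\end{equation}
The primes up to $z$ are covered by \eqref{eq:tiny}. For $j\geq0$, let $R_j$ be the set of primes $r>z$ with $2^{-j-1}y<r\leq2^{-j}y$. If $R_j$ is nonempty, then $2^{-j}y>z$, so Chebyshev's estimates give
\[
 |R_j|\ll\frac{2^{-j}y}{\log z}\ll2^{-j}K.
\]
If $u(a)$ has a prime factor in $R_j$, then $p(a)\leq4^{j+1}y$ by \eqref{eq:third}. By Lemma~\ref{lem:smooth}, this happens for only $O(\pi(4^{j+1}y))=O(4^jK)$ members $a$. Each $u(a)$ has at most four prime factors in $R_j$, counted with multiplicity. Hence the exponents in $U(B)$ of the primes in $R_j$ have sum $O(4^jK)$.

Apply \eqref{eq:tuples} with $\lambda=8^{-j}$. The logarithm of the number of choices for these exponents is
\[
 \ll8^{-j}\cdot4^jK+2^{-j}K\log(1+8^j)\ll(j+1)2^{-j}K.
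\]
The sum over $j\geq0$ is $O(K)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Every $\Sigma$-admissible set $A$ satisfies $|A|\leq W(\Sigma)+O(K)$.
\end{proposition}

\begin{proof}
Let $G$ be the graph whose vertices are $1$ and the primes up to $n$, with one edge joining $p(a)$ to $q(a)$ for each $a\in A$. Then $v(G)=\pi(n)+1$, and we may identify $E(G)$ with $A$. For $B\subseteq A$, \eqref{eq:split} gives
\[
 \prod_{a\in B}a=U(B)\prod_{p\leq n}p^{d_B(p)}.
\]
By \eqref{eq:distinct}, different sets $B$ with the same degree function have different values of $U(B)$. Thus $\Phi(G)\leq e^{O(K)}$ by Lemma~\ref{lem:cofactor}, and Lemma~\ref{lem:general} yields
\begin{equation}\label{eq:A-nu}
 |A|\leq\pi(n)+1+\nu(G)+O(K).
\end{equation}

It remains to bound $\nu(G)$, and here we count as in \cite{Raghavan}. Consider a family of vertex-disjoint odd cycles, consisting of $\ell$ loops and $\ell'$ longer cycles. Every loop is at a prime of $\Sigma$, so $\ell\leq|\Sigma|$. No two primes exceeding $x$ are adjacent, so each longer odd cycle has at least two vertices in $[1,x]$. Therefore $\ell+2\ell'\leq\pi(x)+1$. Adding the two inequalities, we find that
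\[
 \nu(G)\leq\tfrac12\bigl(\pi(x)+1+|\Sigma|\bigr).
\]
Substitution in \eqref{eq:A-nu} gives the stated bound.
\end{proof}

\section{The lower bound}

If several sets have distinct subset products and no prime divides members of two of them, then their union has distinct subset products. We assemble our examples in this way from the blocks below. The first two rest on a familiar scheme for weighing four coins in three weighings. The same scheme underlies the seven-element block on three primes in \cite{Raghavan}; our gain comes from letting one of the three primes be large.

\begin{lemma}[Blocks]\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item[(i)] If $P,q,r$ are distinct primes, then the sets
\[
 \{P,Pq,Pr,qr\}\qquad\text{and}\qquad\{P,Pq,Pr,qr,q^3,r^3\}
\]
have distinct subset products.
\item[(ii)] From any seven distinct primes one can form a set of eleven squarefree integers with distinct subset products, each a product of at most three of these primes.
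\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to treat the larger set. Let $\epsilon_1,\dots,\epsilon_6\in\{0,1\}$ indicate which members are used in a subset product, in the order listed. The exponents of $P$, $q$ and $r$ are
\[
 \epsilon_1+\epsilon_2+\epsilon_3,\qquad
 \epsilon_2+\epsilon_4+3\epsilon_5,\qquad
 \epsilon_3+\epsilon_4+3\epsilon_6.
\]
Division by $3$ with remainder recovers $\epsilon_5$, $\epsilon_6$, $\epsilon_2+\epsilon_4$ and $\epsilon_3+\epsilon_4$. We then know
\[
 (\epsilon_2+\epsilon_4)+(\epsilon_3+\epsilon_4)-(\epsilon_1+\epsilon_2+\epsilon_3)=2\epsilon_4-\epsilon_1,
\]
which determines $\epsilon_1$ and $\epsilon_4$. The values of $\epsilon_2$ and $\epsilon_3$ follow.

For (ii), label the primes by the nonzero vectors of $\F_2^3$, and identify a squarefree product with its set of labels. Let $e_1,e_2,e_3$ be the standard basis. Take the seven lines of the Fano plane, that is, the triples with sum zero. Add the singleton $\{e_1\}$ and the three triples
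\[
 T_i=\{e_j,\,e_k,\,e_1+e_2+e_3\},\qquad\{i,j,k\}=\{1,2,3\}.
\]
The vectors in $T_i$ have sum $e_i$, so these eleven sets are different.

We recover a subset from its product in three steps. The number of prime factors, counted with multiplicity and reduced modulo $3$, shows whether the singleton was used; if it was, divide by it. The sum in $\F_2^3$ of the labels of the remaining prime factors then shows which $T_i$ were used; divide by these too. What is left is a product of $m$ lines. If the prime labelled $v$ has exponent $k_v$ in it, then $m=\frac13\sum_vk_v$. Two different lines share exactly one point, so for each line $L$ the sum $\sum_{v\in L}k_v$ equals $m+2$ if $L$ was used and $m$ otherwise.
\end{proof}

To use the four-element block for nearly all primes below $x$, we must supply each pair $q,r$ with its own prime $P>x$. For this we use Huxley's theorem \cite{Huxley}: for each fixed $\theta>7/12$, as $t\to\infty$,
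\begin{equation}\label{eq:huxley}
 \pi(t+w)-\pi(t)=(1+o(1))\frac{w}{\log t}
 \qquad\text{uniformly for }t^\theta\leq w\leq t.
\end{equation}

\begin{lemma}[Large partners]\label{lem:partners}
Let $q_1>q_2>\dots>q_{2m}$ be primes not exceeding $x-x^{3/5}$, and let $P_1<P_2<\cdots$ be the sequence of all primes greater than $x$. If $n$ is sufficiently large, then
\[
 P_i\leq2x\qquad\text{and}\qquad P_i\,q_{2i-1}\leq n\qquad(1\leq i\leq m).
\]
\end{lemma}

\begin{proof}
Uniformly for $x^{3/5}\leq w\leq x$, each of the intervals $(x,x+w]$ and $[x-w,x]$ contains $(1+o(1))w/\log x$ primes. For the first interval this is \eqref{eq:huxley}. For the second, use \eqref{eq:huxley} with $t=x-w$ when $w\leq x/2$, and the prime number theorem when $w>x/2$.

Take $w=x-q_{2i-1}$. Then $[x-w,x]$ contains at least $2i-1$ primes, so $(x,x+w]$ contains at least $\frac23(2i-1)>i-1$ primes. Hence $P_i\leq x+w\leq2x$, and $P_i\,q_{2i-1}\leq(x+w)(x-w)\leq n$.
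\end{proof}

\begin{proposition}\label{prop:lower}
Let $s$ be the number of primes in $\Sigma$ not exceeding $y$. There is a $\Sigma$-admissible set $A$ with
\[
 |A|\geq W(\Sigma)+\frac s2+\frac{K-s}{14}-O(n^{3/10}).
\]
If $\Sigma$ contains every prime up to $x$, then the error term is $O(1)$.
\end{proposition}

\begin{proof}
Form blocks on disjoint sets of primes as follows.
\begin{enumerate}
\item[(a)] Split the $s$ primes in $\Sigma\cap[1,y]$ into pairs $q,r$, leaving at most one over. Give each pair its own prime $P\in(2x,3x]$ and take the six-element block. There are enough such primes $P$, and $Pq,Pr\leq3xy\leq n$.
\item[(b)] Split the other $K-s$ primes up to $y$ into groups of seven, leaving at most six over. For each group take the block of Lemma~\ref{lem:blocks}(ii), whose members are at most $y^3=n$.
\item[(c)] For each $p\in\Sigma$ with $p>y$, take $\{p,p^2\}$.
\item[(d)] List the primes in $(y,x-x^{3/5}]$ outside $\Sigma$ in decreasing order as $q_1,\dots,q_{2m}$, omitting one if their number is odd. Take the four-element block on $P_i,q_{2i-1},q_{2i}$ for each $i\leq m$. By Lemma~\ref{lem:partners}, its members are at most $n$ and $P_i$ was not used in (a).
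\item[(e)] For each prime $P\in(x,n]$ not yet used, take $\{P\}$.
\end{enumerate}
Squares occur only in (a) and (c), and only for primes in $\Sigma$. The union $A$ of the blocks is therefore $\Sigma$-admissible.

Give weight $2$ to each prime in $\Sigma$, weight $3/2$ to each other prime up to $x$, and weight $1$ to each prime in $(x,n]$. By \eqref{eq:W}, the total weight is $W(\Sigma)$. In (c), (d) and (e), the size of a block equals the weight of its primes. A block in (a) has size $6$ and weight $5$, and a block in (b) has size $11$ and weight $21/2$. If $W'$ is the weight of the unused primes, then
\[
 |A|=W(\Sigma)-W'+\left\lfloor\frac s2\right\rfloor+\frac12\left\lfloor\frac{K-s}7\right\rfloor.
\]
With at most eight exceptions, the unused primes lie in $(x-x^{3/5},x]$ and outside $\Sigma$. Thus $W'=O(n^{3/10})$ in general, and $W'=O(1)$ when $\Sigma$ contains every prime up to $x$.
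\end{proof}

Since $n^{3/10}=o(K)$, Propositions~\ref{prop:upper} and \ref{prop:lower} show that the largest $\Sigma$-admissible set has size $W(\Sigma)+\Theta(K)$ for every $\Sigma$. Taking $\Sigma$ to be the set of all primes up to $x$ gives the bounds for $f(n)$ in Theorem~\ref{thm:main}, and taking $\Sigma=\varnothing$ gives those for $h(n)$.

\begin{thebibliography}{9}

\bibitem{Bloom795}
T.~F. Bloom, \emph{Erd\H{o}s Problem 795}, \url{https://www.erdosproblems.com/795}.

\bibitem{Erdos1966}
P.~Erd\H{o}s, \emph{Remarks on number theory V. Extremal problems in number theory II} (in Hungarian), Mat. Lapok \textbf{17} (1966), 135--155.

\bibitem{Erdos1969}
P.~Erd\H{o}s, \emph{Some applications of graph theory to number theory}, in: The Many Facets of Graph Theory, Lecture Notes in Math. \textbf{110}, Springer, Berlin, 1969, 77--82.

\bibitem{Huxley}
M.~N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.

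\bibitem{KS}
M.~Kotrb\v{c}\'ik and M.~\v{S}koviera, \emph{Simple greedy $2$-approximation algorithm for the maximum genus of a graph}, arXiv:1501.07460.

\bibitem{Raghavan}
R.~Raghavan, \emph{Sharp bounds for sets with distinct subset products}, arXiv:2501.02695.

\bibitem{Schrijver}
A.~Schrijver, \emph{Bounds on the number of Eulerian orientations}, Combinatorica \textbf{3} (1983), 375--380.

\end{thebibliography}

\end{document}
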